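\documentclass{amsart}
\usepackage{amssymb}

\def\FF{\mathbb F}
\def\QQ{\mathbb Q}
\def\OO{\mathcal O}
\def\HH{\mathcal H}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Distance preservers on hermitian matrices]{Preservers of an arbitrary set of distances on hermitian matrices over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be any nonempty proper subset of $\{1,\ldots,n\}$. We show that a map on the $n\times n$ hermitian matrices over $\FF_{q^2}$ that sends pairs with rank distance in $K$ to pairs with rank distance in $K$ has the form $A\mapsto PA^{\sigma}P^{\ast}+B$. Neither injectivity nor surjectivity is assumed, and there are no exceptional values of $n$, $q$ or $K$. In particular, every nontrivial graph in the hermitian forms scheme is a core.

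The main step is a $p$-adic proof that none of these graphs attains the clique--coclique bound. Thus the affine group of hermitian matrices is separating and synchronizing for all $n\geq 2$ and all $q$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\HH_n$ be the set of all $n\times n$ hermitian matrices over the finite field $\FF_{q^2}$, with the distance $\rk(A-B)$. Hua's fundamental theorem describes the bijections of $\HH_n$ that preserve distance one in both directions, see~\cite{wan}. Orel~\cite{FFA} showed that bijectivity and one of the two directions are superfluous. For $q\geq 4$ he later solved the same problem on invertible hermitian matrices, and he used these results to weaken the hypotheses in the finite analog of Aleksandrov's theorem on Minkowski space-time~\cite{orel1,orel2}.

Theorems of this kind ask how little a map has to preserve in order to be an isometry. In Euclidean space of dimension at least two, any one distance is enough~\cite{BQ}. Different rank distances, however, define very different graphs. Theorems about them, such as the one of Huang and Havlicek~\cite{HH} on distance $n$, assume surjectivity and preservation in both directions. Our aim is to settle the one-directional problem on $\HH_n$ for every set of distances.

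The key is the following result.

\begin{thm}\label{thm1}
Let $n\geq 2$ and let $q$ be a prime power. If $\mathcal C,\mathcal D\subseteq\HH_n$ have at least two elements each and $|\mathcal C|\,|\mathcal D|\geq |\HH_n|$, then some nonzero distance occurs both in $\mathcal C$ and in $\mathcal D$.
\end{thm}

For $|\mathcal C|\,|\mathcal D|>|\HH_n|$ this is the clique--coclique bound~\cite{delsarte}. The content of the theorem is the case of equality. Applied to the image and a fibre of a suitable map, it yields bijectivity in the next theorem.

\begin{main}
Let $n\geq 2$, let $q$ be a prime power, and let $K$ be a nonempty proper subset of $\{1,\ldots,n\}$. A map $\Phi:\HH_n\to\HH_n$ satisfies
\begin{equation}\label{pres}
\rk(A_1-A_2)\in K\ \Longrightarrow\ \rk\big(\Phi(A_1)-\Phi(A_2)\big)\in K
\end{equation}
for all $A_1,A_2$ if and only if
\begin{equation}\label{standard}
\Phi(A)=PA^{\sigma}P^{\ast}+B
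\end{equation}
for an invertible matrix $P$, a matrix $B\in\HH_n$, and an automorphism $\sigma$ of $\FF_{q^2}$.
\end{main}

The two excluded sets give no geometric information: the empty set is preserved by every map, and $\{1,\ldots,n\}$ by every permutation.

\begin{remark}
Let $\Gamma_K$ be the graph on $\HH_n$ in which two matrices are joined when their distance lies in $K$. Main Theorem says that each of these $2^n-2$ graphs is a \emph{core}, i.e., all its endomorphisms are automorphisms, and that they all have the same automorphism group.
\end{remark}

The case $K=\{1\}$ is the theorem of~\cite{FFA}, which we use at the end of the proof. For $n=2$ both graphs have rank three, and their cores can be determined from the work of Cameron and Kazanidis~\cite{CK} and Orel~\cite{FFA,orel3}. The theorem of Godsil and Royle~\cite{GR} on distance-transitive graphs applies to $\Gamma_{\{1\}}$ but not to a general $\Gamma_K$. Nor can one argue with maximum cliques. Even their size is an open problem for constant distance sets and for codes with even minimum distance, see~\cite{GLSV,schmidt}. For the Johnson scheme, the question that corresponds to Theorem~\ref{thm1} is the subject of an asymptotic conjecture of Aljohani, Bamberg and Cameron~\cite{ABC}.

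We avoid estimating clique numbers and work with divisibility by the characteristic. Section~2 sets up the Fourier transform in a form suited to this. Section~3 contains the proofs. There we show that, in a counterexample to Theorem~\ref{thm1}, one of the two sets contains a whole line. Projecting from that line forces the distances of this set to be $1,\ldots,s$, and a congruence excludes this last case. Section~4 gives applications to synchronization and to codes.

\section{Notation and auxiliary theorems}

Throughout, $q$ is a power of the prime $p$, $\FF=\FF_q$, and $[i,j]=\{i,i+1,\ldots,j\}$. We have $|\HH_n|=q^{n^2}$. Two hermitian matrices of equal rank are congruent, so the group
$$G=\{A\mapsto PAP^{\ast}+B\ :\ P\in GL_n(\FF_{q^2}),\ B\in\HH_n\}$$
is transitive on ordered pairs at any given distance.

\begin{lemma}[{\cite[Theorem~3.1]{FFA}}]\label{hua}
For $n\geq 2$, a map $\Phi:\HH_n\to\HH_n$ that satisfies~(\ref{pres}) with $K=\{1\}$ has the form~(\ref{standard}).
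\end{lemma}

Let $v$ be the $p$-adic valuation on $\QQ$, normalized by $v(q)=1$, and let $\OO=\{x\in\QQ: v(x)\geq 0\}$. Put
$$b=-q,\qquad z_k=b^{\,n-k},\qquad N_j(z)=\prod_{i=0}^{j-1}(z-z_i).$$
For $j\geq 1$ the number $1-b^j$ is a unit of $\OO$. Hence $v(z_j-z_k)=n-\max\{j,k\}$ for $j\neq k$.

By a \emph{functional} we mean a linear form on the rational polynomials in $z$ of degree at most $n$. A sequence $\mu=(\mu_k)_{0\leq k\leq n}$ is identified with the functional $f\mapsto\sum_k\mu_kf(z_k)$. For a functional $\alpha$ we define a functional $\nabla\alpha$ and a polynomial $T_n\alpha$ by
$$\nabla\alpha(f)=\alpha\big(f(z)-f(bz)\big),\qquad T_n\alpha(y)=\sum_{j=0}^{n}u_j\,q^j\,\alpha(N_j)\,N_j(y).$$
Here
$$u_j=\prod_{i=0}^{j-1}\frac{1}{(1-b^{i+1})(1-b^{2n-2i})},$$
which is a unit of $\OO$. Directly from the definition,
\begin{equation}\label{low}
T_n\alpha(z_0)=\alpha(1),\qquad T_n\alpha(z_1)=\frac{b^n\alpha(z)-\alpha(1)}{b^{2n}-1}.
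\end{equation}
The polynomial $T_{n-1}\alpha$ is defined in the same way with $n-1$ in place of $n$. For it, the role of $z_k$ is played by $z_{k+1}=z_k/b$.

Let $A\in\HH_n$ have rank $k$ and let $E$ be a uniformly random hermitian matrix of rank one. By the intersection numbers of the hermitian forms graph~\cite[Section~9.5C]{BCN}, the probabilities that $A+E$ has rank $k+1$ and $k-1$ are, respectively,
\begin{equation}\label{prob}
\beta_k=\frac{b^{2n}-b^{2k}}{b^{2n}-1},\qquad \gamma_k=\frac{b^{k-1}(1-b^k)}{b^{2n}-1}.
\end{equation}
So the expected value of $f(z_{\rk(A+E)})$ is
\begin{equation}\label{M1}
Mf(z_k):=\beta_kf(z_k/b)+(1-\beta_k-\gamma_k)f(z_k)+\gamma_kf(bz_k).
\end{equation}
Substituting $b^k=b^n/z_k$, we see that $M$ is the linear operator on polynomials of degree at most $n$ given by
\begin{equation}\label{M2}
z^j-Mz^j=\frac{1-b^j}{b^{2n}-1}\Big(-b^{2n-j}z^j+b^{n-1}z^{j-1}+(b^{2n-j}-b^{2n-1})z^{j-2}\Big).
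\end{equation}
Negative powers of $z$ have coefficient zero here. Note that the right side lies in $q^{n-1}\OO[z]$ for $0\leq j\leq n$.

Fix a nontrivial additive character $\chi$ of $\FF$. The characters of $\HH_n$ are $A\mapsto\chi(\Tr XA)$ with $X\in\HH_n$. The next lemma is the classical $q$-Krawtchouk formula for the eigenvalues of the scheme (see~\cite{stanton,schmidt}). We derive it in the normalization that we need.

\begin{lemma}\label{kraw}
Let $n\geq 1$ and $\rk A=k$. The average of $\chi(\Tr XA)$ over all $X\in\HH_n$ of rank $r$ equals
$$\lambda(k,r):=\sum_{j=0}^{n}u_j\,q^j\,N_j(z_k)\,N_j(z_r).$$
\end{lemma}
\begin{proof}
The average depends only on $k$, so it equals $f(z_k)$ for a unique polynomial $f=\sum_{j=0}^n c_jN_j$, and $c_0=1$. Since $\sum_{x\in\FF_{q^2}}\chi(x^{q+1})=b$, diagonalization gives $\sum_{\bf x}\chi({\bf x}^{\ast}X{\bf x})=b^{2n-r}$ when $\rk X=r$. Hence the average of $\chi(\Tr XE)$ over the rank-one matrices $E={\bf x}{\bf x}^{\ast}$ is
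$$\theta_r=\frac{b^{2n-r}-1}{b^{2n}-1},$$
and therefore $Mf=\theta_rf$.

For $j\geq1$, the polynomial $MN_j-\theta_jN_j$ has degree less than $j$ by~(\ref{M2}), and it vanishes at $z_0,\ldots,z_{j-2}$ by~(\ref{M1}). So it equals $d_jN_{j-1}$, where
$$d_j=\beta_{j-1}\frac{N_j(z_j)}{N_{j-1}(z_{j-1})}=\frac{b^{n-1}(1-b^j)(b^{2n-2j+2}-1)}{b^{2n}-1}.$$
The equation $Mf=\theta_rf$ now gives, for $j<n$,
$$c_{j+1}=\frac{\theta_r-\theta_j}{d_{j+1}}\,c_j=\frac{q\,(z_r-z_j)}{(1-b^{j+1})(1-b^{2n-2j})}\,c_j .$$
Thus $c_j=u_jq^jN_j(z_r)$.
\end{proof}

In particular, $\lambda(k,r)$ is a polynomial of degree $r$ in $z_k$. For $n\geq 2$ we will also need the value
\begin{equation}\label{n2}
\lambda(n,2)=1-\frac{b^{n-1}(1+b)}{1+b^n}+\frac{b^{2n-2}}{(1+b^n)(1+b^{n-1})}=\frac{1}{(1+b^n)(1+b^{n-1})}.
\end{equation}

From now on $n\geq2$. For $\mathcal S\subseteq\HH_n$, let $K(\mathcal S)$ be the set of distances between distinct members of $\mathcal S$, and put
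$$\widehat{\mathcal S}(X)=\sum_{B\in\mathcal S}\chi(\Tr XB),\qquad R(\mathcal S)=\{r\in[1,n]:\widehat{\mathcal S}(X)=0\text{ whenever }\rk X=r\}.$$
Both $K(\mathcal S)$ and $R(\mathcal S)$ are invariant under $G$. Let $B'$ denote $B$ with its first row and column deleted. For $A\in\HH_n$ we consider the functionals
$$\alpha_{\mathcal S,A}(f)=\sum_{B\in\mathcal S}f(z_{\rk(B-A)}),\qquad \rho_{\mathcal S}(f)=\sum_{B\in\mathcal S}f(z_{1+\rk B'}).$$
By Lemma~\ref{kraw}, $T_n\alpha_{\mathcal S,A}(z_r)$ is the average of $\chi(-\Tr XA)\widehat{\mathcal S}(X)$ over all $X$ of rank $r$. Similarly, for $r<n$, $T_{n-1}\rho_{\mathcal S}(z_{r+1})$ is the average of $\widehat{\mathcal S}(0\oplus Y)$ over all $Y\in\HH_{n-1}$ of rank $r$. Consequently,
\begin{align}
T_n\alpha_{\mathcal S,A}(z_r)&=0\qquad(r\in R(\mathcal S)),\label{roots1}\\
T_{n-1}\rho_{\mathcal S}(z_{r+1})&=0\qquad(r\in R(\mathcal S),\ r\neq n).\label{roots2}
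\end{align}

For a functional $\alpha$, let $\ord\alpha=\min_{0\leq j\leq n}v(\alpha(z^j))$. If $\alpha\neq0$, its \emph{index} $\ind\alpha$ is the least $j$ at which this minimum is attained. For $f\in\OO[z]$ we then have
\begin{equation}\label{monic}
\begin{aligned}
v(\alpha(f))&>\ord\alpha&&\text{if }\deg f<\ind\alpha,\\
v(\alpha(f))&=\ord\alpha&&\text{if $f$ is monic of degree }\ind\alpha.
\end{aligned}
\end{equation}
The root count below is the argument of Strassman's theorem, applied to a polynomial.

\begin{lemma}\label{count}
Let $\ell\in\{n-1,n\}$ and let $\alpha\neq 0$ have index $t\leq\ell$. Then $T_\ell\alpha$ has at most $t$ distinct roots in $\OO$.
\end{lemma}
\begin{proof}
Write $T_\ell\alpha=\sum_jc_jN_j$ with $c_j=u_jq^j\alpha(N_j)$, where $u_j$ and $N_j$ are those that belong to $\ell$. By~(\ref{monic}), $v(c_t)=t+\ord\alpha$, while $v(c_j)\geq j+\ord\alpha>v(c_t)$ for $j>t$. Divide by a coefficient $c_j$ of least valuation. The result lies in $\OO[y]$, and its reduction modulo $p$ is nonzero of degree at most $t$. If it has $s$ distinct roots in $\OO$, then it is divisible in $\OO[y]$ by a monic polynomial of degree $s$. So $s\leq t$.
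\end{proof}

\begin{lemma}\label{support}
Let $\mu\neq0$ be a sequence supported on a set $S\subseteq[0,n]$. Then the functional $\mu$ is nonzero and $\ind\mu\leq|S|-1$. If $|S|\leq n$, then $\nabla\mu\neq0$ and $\ind\nabla\mu\leq|S|$.
\end{lemma}
\begin{proof}
Modulo the monic polynomial $\prod_{k\in S}(z-z_k)$, every power of $z$ is an $\OO$-linear combination of $1,\ldots,z^{|S|-1}$. Hence every positive power is such a combination of $z,\ldots,z^{|S|}$. The numbers $z_k$ are distinct and nonzero, so $\mu$ does not vanish identically on either list. It remains to observe that $\nabla\mu(z^j)=(1-b^j)\mu(z^j)$.
\end{proof}

\section{Proofs}

Until the proof of Theorem~\ref{thm1} is complete, we assume that $\mathcal C,\mathcal D\subseteq\HH_n$ form a counterexample:
$$|\mathcal C|,|\mathcal D|\geq2,\qquad |\mathcal C|\,|\mathcal D|\geq q^{n^2},\qquad K(\mathcal C)\cap K(\mathcal D)=\emptyset .$$
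The first lemma combines Delsarte's equality condition for the clique--coclique bound~\cite{delsarte} with Lemma~\ref{count}.

\begin{lemma}\label{tight}
We have $|\mathcal C|\,|\mathcal D|=q^{n^2}$. The sets $K(\mathcal C),K(\mathcal D)$ partition $[1,n]$, and so do $R(\mathcal C),R(\mathcal D)$. The functional $\alpha_{\mathcal C,A}$ is the same for all $A\in\mathcal C$, and its index equals $|K(\mathcal C)|=|R(\mathcal C)|$.
\end{lemma}
\begin{proof}
For invertible $P$, the map $(A,B)\mapsto A+PBP^{\ast}$ from $\mathcal C\times\mathcal D$ to $\HH_n$ is injective, since the two sets share no nonzero distance. So it is bijective, and $\widehat{\mathcal C}(X)\widehat{\mathcal D}(P^{\ast}XP)=0$ for $X\neq0$. As $P^{\ast}XP$ runs through all matrices of the same rank as $X$, we get $R(\mathcal C)\cup R(\mathcal D)=[1,n]$.

For $A\in\mathcal C$, the sequence $\alpha_{\mathcal C,A}$ is supported on $K(\mathcal C)\cup\{0\}$. By~(\ref{roots1}) and Lemmas~\ref{count} and~\ref{support},
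$$|R(\mathcal C)|\leq\ind\alpha_{\mathcal C,A}\leq|K(\mathcal C)|.$$
The same holds for $\mathcal D$. Since $|K(\mathcal C)|+|K(\mathcal D)|\leq n\leq|R(\mathcal C)|+|R(\mathcal D)|$, all these inequalities are equalities.

Finally, for $A_1,A_2\in\mathcal C$, the difference $\alpha_{\mathcal C,A_1}-\alpha_{\mathcal C,A_2}$ is supported on $K(\mathcal C)$, and its image under $T_n$ has $|K(\mathcal C)|$ distinct roots in $\OO$. By the same two lemmas the difference is zero.
\end{proof}

After interchanging the sets if necessary, we have $1\in K(\mathcal C)$. After applying an element of $G$ to $\mathcal C$, we may assume that $\mathcal C$ contains $0$ and the matrix unit $E_{11}$. In the proof of Theorem~\ref{thm1} we abbreviate
$$K=K(\mathcal C),\quad R=R(\mathcal C),\quad s=|K|=|R|,\quad \alpha=\alpha_{\mathcal C,0},\quad\rho=\rho_{\mathcal C}.$$
Thus $\alpha_k$ is the number of matrices of rank $k$ in $\mathcal C$. Since $K(\mathcal D)\neq\emptyset$, we have $1\leq s\leq n-1$.

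We next compare $\rho$ with $\alpha$.

\begin{lemma}\label{line}
There is a sequence $\mu$, supported on $K$, such that $\mu_1=1$, $\rho=\alpha+\nabla\mu$, and
\begin{equation}\label{tail}
\sum_{k=i}^{n}(\alpha_k+\mu_k)z_k=0\qquad\text{for every }i\in[0,n]\setminus K.
\end{equation}
\end{lemma}
\begin{proof}
Write $B\in\HH_n$ as $\left[\begin{smallmatrix}a&{\bf w}^{\ast}\\ {\bf w}&B'\end{smallmatrix}\right]$ and let $t\in\FF$. If ${\bf w}=B'{\bf x}$ for some ${\bf x}$, we say that $B$ has \emph{type} $\tau=a-{\bf x}^{\ast}B'{\bf x}\in\FF$. In this case $B-tE_{11}$ is congruent to $(\tau-t)\oplus B'$. If ${\bf w}$ is not in the column space of $B'$, we say that $B$ has type $\infty$. Hence
\begin{equation}\label{types}
\rk(B-tE_{11})=\rk B'+\begin{cases}0&\text{if $B$ has type $t$},\\ 1&\text{if $B$ has a type in $\FF\setminus\{t\}$},\\ 2&\text{if $B$ has type $\infty$}.\end{cases}
\end{equation}
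Among the matrices $B\in\mathcal C$ with $\rk B'=j$, let $g_j(t)$ have type $t$ and let $h_j$ have type $\infty$. These numbers are zero for $j\notin[0,n-1]$, and also $h_{n-1}=0$. By~(\ref{types}),
$$\alpha_{\mathcal C,E_{11}}-\alpha_{\mathcal C,tE_{11}}=\nabla\delta,\qquad\text{where }\delta_k=g_{k-1}(t)-g_{k-1}(1).$$

We claim that $\delta=0$. For $t=0$, the left side vanishes by Lemma~\ref{tight}. As $\delta$ is supported on $[1,n]$, the claim follows from Lemma~\ref{support}. For $t\neq0$, the matrices counted by $g_{k-1}(t)$ or by $g_{k-1}(1)$ have rank $k$, so $\delta$ is supported on $K$. By~(\ref{low}) and~(\ref{roots1}), the polynomial $T_n\nabla\delta$ vanishes at the $s+1$ points $z_r$ with $r\in R\cup\{0\}$. Lemmas~\ref{count} and~\ref{support} give $\delta=0$ again.

So $g_j:=g_j(t)$ does not depend on $t$. Moreover, $g_0=1$, and $g_{k-1}=h_{k-2}=0$ for $k\notin K$. Put $\mu_k=g_{k-1}-h_{k-2}$. Then $\mu$ is supported on $K$ and $\mu_1=1$. By~(\ref{types}),
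$$\alpha_k=g_k+(q-1)g_{k-1}+h_{k-2},\qquad \rho_k=qg_{k-1}+h_{k-1}=\alpha_k+\mu_k-\mu_{k+1}.$$
Since $bz_k=z_{k-1}$, the second equation says that $\rho=\alpha+\nabla\mu$. The first one gives $(\alpha_k+\mu_k)z_k=g_kz_k-g_{k-1}z_{k-1}$. Hence the sum in~(\ref{tail}) equals $-g_{i-1}z_{i-1}$, which is zero for $i\notin K$.
\end{proof}

The central step shows that $K$ has no gaps.

\begin{lemma}\label{interval}
$K=[1,s]$.
\end{lemma}
\begin{proof}
Let $m\geq 1$ be the largest integer with $[1,m]\subseteq K$. Assume that $K$ has a further element, so that $m\leq n-2$. We will show that the nonzero terms in~(\ref{tail}), with $i=m+1$, have distinct valuations. Put
$$\omega=\sum_{k\in K}(n-k),$$
and for $k\in K$ put
$$\nu_k=\sum_{j\in K,\ j<k}(k-j),\qquad L_k(z)=\prod_{j\in K\setminus\{k\}}(z-z_j).$$
Then
\begin{equation}\label{lagrange}
v\big(z_kL_k(z_k)\big)=v\big((z_k-z_0)L_k(z_k)\big)=\omega-\nu_k .
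\end{equation}

\smallskip\noindent{\bf Step 1.} \emph{We have $\ord\alpha=\omega$, $v(\alpha_k)=\nu_k$ for $k\in K$, and}
\begin{equation}\label{a1}
v\big(1+(1-b)\alpha_1\big)=m .
\end{equation}

Recall that $\ind\alpha=s$ and $\alpha_0=1$. Applying~(\ref{monic}) to $\prod_{k\in K}(z-z_k)$, we get $\ord\alpha=\omega$. Applying it to $(z-z_0)L_k$ and using~(\ref{lagrange}), we get $v(\alpha_k)=\nu_k$. Since $\deg L_1<s$, the number
$$\alpha(L_1)=\Bigg(\prod_{j\in K\setminus\{1\}}(-z_j)\Bigg)\Bigg(\prod_{j\in K\setminus\{1\}}(1-b^j)+\alpha_1\prod_{j\in K\setminus\{1\}}(1-b^{j-1})\Bigg)$$
has valuation greater than $\omega$. Its first factor has valuation $\omega-(n-1)$. Therefore
$$v\Bigg(\alpha_1+\prod_{j\in K\setminus\{1\}}\frac{1-b^j}{1-b^{j-1}}\Bigg)>n-1>m .$$
The factors with $2\leq j\leq m$ multiply to $(1-b^m)/(1-b)$. The others have $j\geq m+2$, so they lie in $1+q^{m+1}\OO$. Hence $v\big((1-b)\alpha_1+1-b^m\big)>m$, which proves~(\ref{a1}).

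\smallskip\noindent{\bf Step 2.} \emph{Let $\bar\rho$ be the average of $\rho_{P\mathcal CP^{\ast}}$ over all invertible $P$. Then}
$$\bar\rho=\alpha\circ M+\nabla\bar\mu,\qquad\text{\emph{where}}\quad\bar\mu_k=\alpha_k\,\frac{1-b^k}{b^{2n}-1}.$$

Let $B$ be a uniformly random hermitian matrix of rank $k$. By~(\ref{types}), $\rk B'=k$ if and only if $\rk(B-E_{11})=k+1$. Also, $\rk B'=k-1$ if and only if $\rk(B-tE_{11})=k-1$ for some $t\neq0$, and this $t$ is then unique. By congruence invariance, $z_{1+\rk B'}$ therefore equals $z_k/b$, $z_k$, $bz_k$ with probabilities
$$\beta_k,\qquad (q-1)\gamma_k,\qquad 1-\beta_k-(q-1)\gamma_k .$$
Comparing with~(\ref{M1}), the expected value of $f(z_{1+\rk B'})$ is
$$Mf(z_k)+(\beta_k+q\gamma_k-1)\big(f(z_k)-f(bz_k)\big).$$
By~(\ref{prob}), $\beta_k+q\gamma_k-1=(1-b^k)/(b^{2n}-1)$. Summing over $\mathcal C$ proves the claim.

\smallskip\noindent{\bf Step 3.} \emph{The sequence $\varepsilon=\mu-\bar\mu$ satisfies $v(\varepsilon_k)=m+\nu_k$ for $k\in K$.}

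The sequence $\varepsilon$ is supported on $K$. By~(\ref{a1}),
$$\varepsilon_1=\frac{b^{2n}-\big(1+(1-b)\alpha_1\big)}{b^{2n}-1}$$
has valuation $m$. So $v(\varepsilon(zL_1))=\omega+m$ by~(\ref{lagrange}). Since $v(\nabla\varepsilon(z^j))=v(\varepsilon(z^j))$ for $j\geq1$, it follows that
$$\ord\nabla\varepsilon\leq\omega+m<\omega+n-1.$$
On the other hand, (\ref{M2}) shows that $\ord(\alpha-\alpha\circ M)\geq\omega+n-1$. Hence
$$\rho-\bar\rho=(\alpha-\alpha\circ M)+\nabla\varepsilon$$
is nonzero and has the same index as $\nabla\varepsilon$. By Lemma~\ref{support}, this index is at most $s\leq n-1$.

The polynomial $T_{n-1}(\rho-\bar\rho)$ vanishes at $z_1$, because $\rho(1)=\bar\rho(1)=|\mathcal C|$. By~(\ref{roots2}) it also vanishes at $z_{r+1}$ for $r\in R\setminus\{n\}$. These are at least $s$ distinct roots in $\OO$, so Lemma~\ref{count} gives $\ind\nabla\varepsilon=s$. Thus $v(\varepsilon(z^j))>v(\varepsilon(z^s))$ for $1\leq j<s$. Consequently, the numbers $\varepsilon(zL_k)=\varepsilon_kz_kL_k(z_k)$, $k\in K$, all have the same valuation. For $k=1$ it is $\omega+m$, and~(\ref{lagrange}) completes the step.

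\smallskip\noindent{\bf Step 4.} Let $k\in K$ and $k>m$. In
$$\alpha_k+\mu_k=\varepsilon_k+\alpha_k\,\frac{b^{2n}-b^k}{b^{2n}-1}$$
the two summands have valuations $\nu_k+m$ and $\nu_k+k$. Therefore
$$v\big((\alpha_k+\mu_k)z_k\big)=m+n+\nu_k-k .$$
If $k'\in K$ and $k'>k$, then $\nu_{k'}-\nu_k\geq2(k'-k)$, since $1$ and $k$ are distinct members of $K$. So these valuations are strictly increasing in $k$, and the sum in~(\ref{tail}) with $i=m+1$ is nonzero. This contradicts Lemma~\ref{line}.
\end{proof}

Since $K=[1,s]$, we have $\alpha(N_j)=0$ for $j>s$, so $F:=T_n\alpha$ has degree at most $s$. By~(\ref{low}) and~(\ref{roots1}),
\begin{equation}\label{F}
F(y)=u_sq^s\alpha(N_s)\prod_{r\in R}(y-z_r),\qquad F(z_0)=|\mathcal C|.
\end{equation}

\begin{lemma}\label{levels}
$1\in R$ and $2\notin R$.
\end{lemma}
\begin{proof}
Put $F_1(y)=T_{n-1}\rho(y/b)$. The sequence $\rho=\alpha+\nabla\mu$ is supported on $[0,s]$. This means that $\rk B'\leq s-1$ for all $B\in\mathcal C$, so $\deg F_1\leq s-1$. Moreover, $F_1(z_0)=|\mathcal C|$, and $F_1(z_r)=0$ for $r\in R\setminus\{n\}$. Hence $n\in R$, and comparison with~(\ref{F}) gives
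\begin{equation}\label{FF1}
F(y)=F_1(y)\,\frac{y-1}{b^n-1}.
\end{equation}
Equation~(\ref{tail}) with $i=0$ says that $\mu(z)=-\alpha(z)$. Thus $\rho(z)=\alpha(z)+(1-b)\mu(z)=b\,\alpha(z)$. With $c=b^n\alpha(z)-|\mathcal C|$, formula~(\ref{low}) for $n$ and for $n-1$ gives
$$F(z_1)=\frac{c}{b^{2n}-1},\qquad F_1(z_1)=\frac{c}{b^{2n-2}-1}.$$
At $y=z_1$, equation~(\ref{FF1}) becomes $c/(b^n+1)=c/(b^{n-1}+1)$. So $c=0$ and $F(z_1)=0$. By~(\ref{F}), $1\in R$.

Suppose that also $2\in R$. Then $\lambda(\rk B,1)$ and $\lambda(\rk B,2)$ have average zero over $B\in\mathcal C$, as they have over $B\in\HH_n$. They are polynomials in $z_{\rk B}$ of degrees one and two. Hence $z_{\rk B}^2-1$ has the same average over $\mathcal C$ as over $\HH_n$.

This quantity is the number of nonzero vectors in the kernel of $B$. A given nonzero vector is annihilated by $q^{(n-1)^2}$ hermitian matrices, so the average over $\HH_n$ is $(q^{2n}-1)/q^{2n-1}<q$. All members of $\mathcal C$ have rank at most $s<n$, so the average over $\mathcal C$ is at least $q^2-1>q$. This is a contradiction.
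\end{proof}

It remains to use that $|\mathcal C|$ and $|\mathcal D|$ are powers of $p$.

\begin{proof}[Proof of Theorem~\ref{thm1}]
The product in~(\ref{F}) is an $\OO$-linear combination of $N_0,\ldots,N_s$. Comparing its coefficients with those in the definition of $T_n\alpha$, we get $\alpha(N_j)\in q\,\alpha(N_s)\,\OO$ for $j<s$. So $\alpha(f)\in q\,\alpha(N_s)\,\OO$ for every $f\in\OO[z]$ of degree less than $s$. Apply $\alpha$ to the identity
$$\prod_{k=1}^{s}(z-z_k)=N_s(z)+(z_0-z_s)\prod_{k=1}^{s-1}(z-z_k).$$
This gives
$$\prod_{k=1}^{s}(z_0-z_k)\in\alpha(N_s)\,(1+q^{n-s+1}\OO).$$
We substitute this into~(\ref{F}) at $y=z_0$, and use $z_0-z_k=-z_k(1-b^k)$. The factors $1-b^k$ with $k\in[1,s]$ cancel against $u_s$. The remaining factors of $u_s$ lie in the multiplicative group $1+q^{n-s+1}\OO$. Hence, for some integer $e$,
$$|\mathcal C|\in\pm\, q^e\prod_{r\in R}(1-b^r)\cdot(1+q^{n-s+1}\OO).$$
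By Lemma~\ref{tight}, $|\mathcal C|$ is a power of $p$. So $|\mathcal C|=q^e$ and
$$\prod_{r\in R}(1-b^r)\equiv\pm1\pmod{q^{n-s+1}}.$$

By Lemma~\ref{levels}, the left side is congruent to $1+q$ modulo $q^3$. Since $n-s+1\geq2$, we get $q^2\mid q+2$, that is, $q=2$. As $3\not\equiv\pm1\pmod 8$, we also get $s=n-1$. Then $K(\mathcal D)=\{n\}$ and $R(\mathcal D)=\{2\}$. Equation~(\ref{roots1}), for $\mathcal D$ and one of its members, reads $1+(|\mathcal D|-1)\lambda(n,2)=0$. By~(\ref{n2}) with $b=-2$,
$$|\mathcal D|=1-(1+b^n)(1+b^{n-1})=-b^{n-1}(b^n-1).$$
The number $b^n-1$ is odd and has absolute value at least $3$. This contradicts the fact that $|\mathcal D|$ divides $2^{n^2}$.
\end{proof}

The passage from sets to maps is a standard argument with an image of least size (cf.~\cite{CK,ACS}).

\begin{cor}\label{sync}
If $\Phi:\HH_n\to\HH_n$ is not bijective, then the semigroup generated by $\Phi$ and $G$ contains a constant map.
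\end{cor}
\begin{proof}
Choose $\Psi$ in this semigroup whose image $\mathcal C$ is as small as possible, and let $\mathcal D$ be a largest fibre of $\Psi$. Then $|\mathcal D|\geq2$ and $|\mathcal C|\,|\mathcal D|\geq|\HH_n|$. For $g\in G$, the image of $\Psi\circ g\circ\Psi$ has at least $|\mathcal C|$ elements, so $\Psi$ is injective on $g(\mathcal C)$.

If $\mathcal C$ and $\mathcal D$ shared a nonzero distance, some $g\in G$ would map two members of $\mathcal C$ into $\mathcal D$, contrary to this injectivity. So Theorem~\ref{thm1} gives $|\mathcal C|=1$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
The maps~(\ref{standard}) preserve all distances. Conversely, let $\Phi$ satisfy~(\ref{pres}). Every composition of $\Phi$ with elements of $G$ also satisfies~(\ref{pres}), so it is not constant. By Corollary~\ref{sync}, $\Phi$ is bijective. Since $\Gamma_K$ is finite, $\Phi$ is an automorphism of $\Gamma_K$ and of its complement. We may therefore assume that $1\notin K$.

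Let $V_k$ be the number of hermitian matrices of rank $k$. Counting edges gives $V_{k+1}\gamma_{k+1}=V_k\beta_k$, so $v(V_k)=\binom k2$ by~(\ref{prob}). The character that belongs to a matrix of rank $r$ is an eigenvector of $\Gamma_K$. By Lemma~\ref{kraw} and the symmetry of $\lambda$, its eigenvalue is
$$\eta_r=\sum_{k\in K}V_k\,\lambda(k,r).$$

Let $r,r'\in[0,n]$ be distinct. In the expansion of $\lambda(k,r)-\lambda(k,r')$, the term with $j=0$ vanishes. For $j\geq1$, the $j$-th term is an $\OO$-multiple of $q^j(z_k-z_0)(z_r-z_{r'})$, and for $j=1$ the multiplier is a unit. Hence
$$v\Big(V_k\big(\lambda(k,r)-\lambda(k,r')\big)\Big)=\binom k2+1+n-k+v(z_r-z_{r'}).$$
This is strictly increasing in $k$ for $k\geq2$, so $\eta_r\neq\eta_{r'}$.

The eigenvalue of $\Gamma_{\{1\}}$ on the same character also depends only on $r$. By interpolation, the adjacency matrix of $\Gamma_{\{1\}}$ is a polynomial in that of $\Gamma_K$, so it commutes with the permutation matrix of $\Phi$. Thus $\Phi$ preserves distance one, and Lemma~\ref{hua} ends the proof.
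\end{proof}

\section{Synchronization and codes}

A permutation group is \emph{synchronizing} if, together with any non-permutation, it generates a constant map. A transitive group is \emph{separating} if no invariant graph, other than the complete and the empty one, attains the clique--coclique bound. Both properties are stronger than primitivity. For the classical groups acting on their polar spaces, deciding them amounts to existence problems for ovoids and spreads, see~\cite{ACS,cameron}. The $G$-invariant graphs on $\HH_n$ are exactly the graphs $\Gamma_K$, so Theorem~\ref{thm1} and Corollary~\ref{sync} give the following family of unbounded rank in every characteristic.

\begin{thm}
For all $n\geq2$ and all prime powers $q$, the affine group $G$, of degree $q^{n^2}$ and rank $n+1$, is separating and synchronizing.
\end{thm}

For preserver problems this means that bijectivity is automatic for invariant relations of any arity.

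\begin{cor}
Let $\mathcal R\subseteq(\HH_n)^m$ be a nonempty $G$-invariant relation that contains no tuple $(A,\ldots,A)$. Every map $\Phi:\HH_n\to\HH_n$ that sends tuples in $\mathcal R$ to tuples in $\mathcal R$ is bijective.
\end{cor}
\begin{proof}
The maps that preserve $\mathcal R$ form a semigroup which contains $G$ and no constant map. Apply Corollary~\ref{sync}.
\end{proof}

It is known that $\HH_n$ contains no nontrivial perfect code~\cite{chihara,mushrraf}. Theorem~\ref{thm1} allows the ball in that statement to be replaced by an arbitrary set of bounded diameter. In other words, there are no nontrivial diameter perfect codes either.

\begin{cor}
Let $2\leq d\leq n$. If $\mathcal D\subseteq\HH_n$ has minimum distance at least $d$ and $\mathcal C\subseteq\HH_n$ has diameter less than $d$, then $|\mathcal C|\,|\mathcal D|<q^{n^2}$.
\end{cor}
\begin{proof}
Both sets are proper subsets of $\HH_n$. So either one of them has at most one element, or Theorem~\ref{thm1} applies.
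\end{proof}

\begin{remark}
The analogs of both Theorem~\ref{thm1} and Main Theorem fail for the space of all $n\times n$ matrices over $\FF_q$, already for $K=\{1\}$. Identify the rows $a_1,\ldots,a_n$ of a matrix with elements of $\FF_{q^n}$, and fix a basis $e_1,\ldots,e_n$ of this field over $\FF_q$. Replace the first row by $\sum_ie_ia_i$ and all other rows by zero. This linear map preserves distance one, and its image and kernel attain the clique--coclique bound.
\end{remark}

\begin{remark}
The proof uses translations in an essential way. It does not decide which sets $K$ can replace $\{1\}$ in Orel's theorem~\cite{orel2} on invertible hermitian matrices.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABC} M.~Aljohani, J.~Bamberg, P.~J.~Cameron, \emph{Synchronization and separation in the Johnson schemes}, arXiv:1706.01365.

\bibitem{ACS} J.~Ara\'ujo, P.~J.~Cameron, B.~Steinberg, \emph{Between primitive and 2-transitive: synchronization and its friends}, EMS Surv. Math. Sci. 4 (2017), 101--184.

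\bibitem{BQ} F.~S.~Beckman, D.~A.~Quarles, \emph{On isometries of Euclidean spaces}, Proc. Amer. Math. Soc. 4 (1953), 810--815.

\bibitem{BCN} A.~E.~Brouwer, A.~M.~Cohen, A.~Neumaier, \emph{Distance-regular graphs}, Springer, Berlin, 1989.

\bibitem{cameron} P.~J.~Cameron, \emph{Synchronizing groups and weakly perfect graphs: a survey}, arXiv:2609.12811.

\bibitem{CK} P.~J.~Cameron, P.~A.~Kazanidis, \emph{Cores of symmetric graphs}, J. Aust. Math. Soc. 85 (2008), 145--154.

\bibitem{chihara} L.~Chihara, \emph{On the zeros of the Askey--Wilson polynomials, with applications to coding theory}, SIAM J. Math. Anal. 18 (1987), 191--207.

\bibitem{delsarte} P.~Delsarte, \emph{An algebraic approach to the association schemes of coding theory}, Philips Res. Rep. Suppl. 10 (1973).

\bibitem{GR} C.~Godsil, G.~F.~Royle, \emph{Cores of geometric graphs}, arXiv:0806.1300.

\bibitem{GLSV} R.~Gow, M.~Lavrauw, J.~Sheekey, F.~Vanhove, \emph{Constant rank-distance sets of hermitian matrices and partial spreads in hermitian polar spaces}, arXiv:1208.1903.

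\bibitem{HH} W.-l.~Huang, H.~Havlicek, \emph{Diameter preserving surjections in the geometry of matrices}, arXiv:1304.1345.

\bibitem{mushrraf} U.~Mushrraf, \emph{Perfect Hermitian rank-metric codes}, arXiv:2409.16753.

\bibitem{FFA} M.~Orel, \emph{A note on adjacency preservers on hermitian matrices over finite fields}, Finite Fields Appl. 15 (2009), 441--449.

\bibitem{orel1} M.~Orel, \emph{Adjacency preservers on invertible hermitian matrices I}, arXiv:1307.3482.

\bibitem{orel2} M.~Orel, \emph{Adjacency preservers on invertible hermitian matrices II}, arXiv:1307.3484.

\bibitem{orel3} M.~Orel, \emph{On Minkowski space and finite geometry}, arXiv:1410.1979.

\bibitem{schmidt} K.-U.~Schmidt, \emph{Hermitian rank distance codes}, arXiv:1702.02793.

\bibitem{stanton} D.~Stanton, \emph{A partially ordered set and $q$-Krawtchouk polynomials}, J. Combin. Theory Ser. A 30 (1981), 276--284.

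\bibitem{wan} Z.-X.~Wan, \emph{Geometry of matrices}, World Scientific, Singapore, 1996.

\end{thebibliography}

\end{document}
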